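\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb R}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ME}{\mathcal{ME}}
\newcommand{\G}{\mathcal G}
\newcommand{\NN}{\mathcal N}
\newcommand{\TT}{\mathcal T}
\newcommand{\HL}{\mathsf M}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Virial identities and the generalized Hartree equation]{Scattering and blow-up for the focusing generalized Hartree equation by virial identities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Arora and Roudenko on $H^1$ solutions of the intercritical equation
$$iu_t+\Delta u+(|x|^{-(N-\gamma)}*|u|^p)|u|^{p-2}u=0$$
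below the mass-energy threshold. Scattering follows, in every dimension and without symmetry, from one virial identity with a time-dependent convex weight. The identity produces a time at which the solution is almost outgoing, and from that time on the small data theory applies. Neither concentration-compactness nor an interaction Morawetz estimate is used. We also prove finite time blow-up of radial solutions in the whole stated range, including the parameters that the original argument does not reach.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We study $H^1(\R^N)$ solutions, $N\ge1$, of the focusing generalized Hartree equation
\begin{equation}\label{gH}
iu_t+\Delta u+\big(|x|^{-(N-\gamma)}*|u|^p\big)|u|^{p-2}u=0,\qquad 0<\gamma<N,\quad p\ge2 .
\end{equation}
Write $V=|x|^{-(N-\gamma)}*|u|^p$ and $Z(u)=\int V|u|^p\,dx$. On its maximal interval $(T_*,T^*)$ a solution conserves
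$$M[u]=\|u\|_2^2,\qquad E[u]=\tfrac12\|\nabla u\|_2^2-\tfrac1{2p}Z(u),\qquad P[u]=\Im\int\bar u\nabla u\,dx .$$
The critical Sobolev index is $s_c=\frac N2-\frac{\gamma+2}{2(p-1)}$, and we assume $0<s_c<1$ throughout. Equivalently,
$$B:=N(p-1)-\gamma=2+2s_c(p-1)\qquad\text{satisfies}\qquad 2<B<2p .$$

Arora \& Roudenko \cite{AR} classified the solutions below the ground state. They followed the concentration-compactness and rigidity method of Kenig \& Merle \cite{KM}, as developed for NLS in \cite{HR08,DHR,HR10}. For radial data, Dodson \& Murphy \cite{DM1} found a shorter route to scattering, which Arora \cite{A} carried over to \eqref{gH}. Its nonradial version for NLS \cite{DM2} assumes $N\ge3$. It uses an interaction Morawetz estimate, local Galilean boosts, an average over radii, and a scattering criterion that treats the recent and the distant past separately. Our aim is a proof that needs none of these tools and is the same in all dimensions.

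Let $Q$ be any ground state (see Section \ref{S:Q}) of the Choquard equation
\begin{equation}\label{Q}
-Q+\Delta Q+\big(|x|^{-(N-\gamma)}*|Q|^p\big)|Q|^{p-2}Q=0 .
\end{equation}
With $\theta=\frac{1-s_c}{s_c}$, the renormalized mass-energy, gradient and momentum are
$$\ME[u]=\frac{M[u]^\theta E[u]}{M[Q]^\theta E[Q]},\qquad
\G[u]=\frac{\|u\|_2^\theta\|\nabla u\|_2}{\|Q\|_2^\theta\|\nabla Q\|_2},\qquad
\mathcal P[u]=\frac{\|u\|_2^{\theta-1}P[u]}{\|Q\|_2^\theta\|\nabla Q\|_2}.$$
The next two statements are Theorems 1.1 and 1.2 of \cite{AR}. The first is stated there for $P[u_0]=0$, which we do not need.

\begin{theorem}\label{main0}
Let $u$ solve \eqref{gH} with data $0\ne u_0\in H^1$, and assume $\ME[u_0]<1$.
\begin{enumerate}
\item If $\G[u_0]<1$, then
\begin{enumerate}
\item $u$ is global and $\G[u(t)]<1$ for all $t$;
\item there are $u_\pm\in H^1$ with $\|u(t)-e^{it\Delta}u_\pm\|_{H^1}\to0$ as $t\to\pm\infty$.
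\end{enumerate}
\item If $\G[u_0]>1$, then $\G[u(t)]>1$ on $(T_*,T^*)$, and
\begin{enumerate}
\item if $|x|u_0\in L^2$ or $u_0$ is radial, both $T_*$ and $T^*$ are finite;
\item in general, either $T^*<\infty$ or $\|\nabla u(t_n)\|_2\to\infty$ along some $t_n\to+\infty$, and likewise for negative times.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{theorem}\label{main}
Theorem \ref{main0} remains true when $\ME$ is replaced by $\ME-\frac B{B-2}|\mathcal P|^2$ and $\G$ by $(\G^2-|\mathcal P|^2)^{1/2}$.
\end{theorem}

The idea behind scattering is easiest to see when the variance is finite. Put $K(f)=\|\nabla f\|_2^2-\frac B{2p}Z(f)$ and $v=e^{-i|x|^2/4t}u$. The pseudo-conformal law \cite{GV} reads $\frac d{dt}E[v]=-K(v)/t$. The potential energy sees only $|v|=|u|$, so below the threshold $K(v)\ge\delta\|\nabla v\|_2^2$. Since $dt/t$ is not integrable, $\|\nabla v(T)\|_2$ is small at some time $T$. The \emph{free} evolution of $u(T)$ is then small for all later times, and small data theory finishes the proof. For general $H^1$ data we run this argument in a cone $|x|\le At$, which contains almost all of the mass.

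The ingredients have a history. Convex weights homogeneous in $(t,x)$ are those of Nakanishi's Morawetz estimate \cite{N1,N2} and, in linear scattering, of Graf's propagation estimate \cite{Gr}. Quadratic phases were combined with the sharp Gagliardo--Nirenberg inequality by Banica \cite{Ba} and by Duyckaerts \& Roudenko \cite{DR}. The use of variational coercivity inside a Morawetz estimate is as in \cite{DM1}. Jia \cite{J} also works in cones, but takes the scattering theorem as an input. The step that we have not found elsewhere is to use Nakanishi's estimate to select one outgoing time and to pass from there directly to small data theory.

For blow-up we follow Glassey \cite{Gl}, Ogawa \& Tsutsumi \cite{OT}, and Du, Wu \& Zhang \cite{DWZ}. The radial case calls for a comment. The argument in \cite{AR} absorbs a term $R^{-(N-1)B/N}\|\nabla u\|_2^{B/N}$ by Young's inequality. This requires $N\ge2$ and $p<3+\gamma/N$, although the theorem is stated without these restrictions. A short argument in Section \ref{S:dich} covers more than that range. For the remaining parameters we adapt the mass-dependent multiplier introduced for NLS by Yang \cite{Y} and by Liu \& Yang \cite{LY}. This is the longest part of the paper, and it is needed only for cases that are not proved in \cite{AR}.

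Sections \ref{S:pre}--\ref{S:Q} collect the standard tools. Section \ref{S:dich} contains the dichotomy and the classical cases of blow-up. We prove scattering in Section \ref{S:scat} and divergence to infinity in Section \ref{S:div}. Section \ref{S:rad} completes the radial case.

\section{Preliminaries}\label{S:pre}

Since $\bar u(-t)$ also solves \eqref{gH}, we consider only $t\ge0$. Constants may depend on $N,\gamma,p$ and $u_0$. We write
$$g(t)=\|\nabla u(t)\|_2^2,\qquad j=\Im(\bar u\nabla u),\qquad \TT_R(t)=\int_{|x|>R}V|u|^p\,dx .$$
Fix a smooth nonincreasing $\chi:[0,\infty)\to[0,1]$ with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$.

\subsection{Strichartz estimates and embeddings}
Set
$$\beta=\frac B{2p}\in(0,1),\qquad q=\frac2\beta,\qquad r=\frac{2Np}{N+\gamma},\qquad \tilde q=\frac{2p}{1-s_c}.$$
Then $\frac2q=\frac N2-\frac Nr$, $\ 2<q<\tilde q$, and $\frac1{q'}=\frac{2p-2}{\tilde q}+\frac1q$. We use only the following Strichartz estimates \cite[Chapter 2]{C}:
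\begin{equation}\label{str}
\|e^{it\Delta}f\|_{L^q_tL^r_x}\lesssim\|f\|_2,\qquad
\Big\|\int_T^te^{i(t-t')\Delta}h(t')\,dt'\Big\|_{L^\infty_tL^2_x\cap L^q_tL^r_x}\lesssim\|h\|_{L^{q'}_tL^{r'}_x}.
\end{equation}
The Gagliardo--Nirenberg and diamagnetic inequalities give
\begin{equation}\label{GN}
\|f\|_r\lesssim\|\nabla|f|\|_2^\beta\,\|f\|_2^{1-\beta},\qquad \|\nabla|f|\|_2\le\|\nabla f\|_2 .
\end{equation}
By the Hardy--Littlewood--Sobolev (HLS) inequality, convolution with $|x|^{-(N-\gamma)}$ maps $L^{r/p}$ to $L^{2N/(N-\gamma)}$. Hence $F(u)=V|u|^{p-2}u$ satisfies
\begin{equation}\label{F}
\begin{gathered}
\|F(f)-F(h)\|_{r'}\lesssim(\|f\|_r+\|h\|_r)^{2p-2}\|f-h\|_r,\\
\|F(f)\|_{W^{1,r'}}\lesssim\|f\|_r^{2p-2}\|f\|_{W^{1,r}} .
\end{gathered}
\end{equation}
The kernel is positive definite, so for every measurable set $S$
\begin{equation}\label{CS}
\int_SV|u|^p\,dx\le Z(u)^{1/2}Z(1_Su)^{1/2}\lesssim Z(u)^{1/2}\|u\|_{L^r(S)}^p .
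\end{equation}

\subsection{Local well-posedness and the virial identity}
By \eqref{F}, the general local theory \cite[Sections 4.3--4.4]{C} applies. There is a unique maximal solution $u\in C_tH^1\cap L^q_{t,\rm loc}W^{1,r}$. It conserves $M$, $E$ and $P$, and $g(t)\to\infty$ at a finite endpoint of its interval. For bounded Lipschitz $\psi$,
\begin{equation}\label{mass}
\frac d{dt}\int\psi|u|^2\,dx=2\int\nabla\psi\cdot j\,dx .
\end{equation}

\begin{lemma}\label{L:vir}
If the vector field $X$ and all its derivatives are bounded, then
\begin{equation}\label{vir}
\frac d{dt}\int X\cdot j\,dx=2\Re\int DX\,\nabla u\cdot\nabla\bar u\,dx+\frac12\int\nabla\dv X\cdot\nabla|u|^2\,dx-\frac1p\NN_X,
\end{equation}
where
\begin{gather*}
\NN_X=\iint b_X(x,y)\frac{|u(x)|^p|u(y)|^p}{|x-y|^{N-\gamma}}\,dx\,dy,\\
b_X=(p-2)\dv X(x)+(N-\gamma)\frac{(X(x)-X(y))\cdot(x-y)}{|x-y|^2}.
\end{gather*}
\end{lemma}

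\begin{proof}
The left side is $-\Re\int\overline{(\Delta u+F(u))}\,(2X\cdot\nabla u+u\dv X)\,dx$, and integrating the Laplacian by parts gives the first two terms. To justify this, mollify the equation in $x$ and use $u\in L^q_{\rm loc}W^{1,r}$ and $F(u)\in L^{q'}_{\rm loc}L^{r'}$. The nonlinear term equals $-\int V(\frac2pX\cdot\nabla|u|^p+|u|^p\dv X)\,dx$. Smooth the kernel, integrate by parts, symmetrize in $x,y$, and pass to the limit by HLS. The result is $-\NN_X/p$. The right side of \eqref{vir} is continuous in $t$, so the identity holds for every $t$.
\end{proof}

All our fields are gradients. Since $p\ge2$ and $N(p-2)+N-\gamma=B$, we have
\begin{align}
0\le b_X\le B\quad&\text{if } 0\le DX\le I,\label{b1}\\
\NN_X\ge BZ(u)-C\TT_R\quad&\text{if $X=x$ on $|x|\le R$ and $|DX|\lesssim1$.}\label{b2}
\end{align}
The next lemma is the finite speed estimate of Lin \& Strauss \cite{LS}.

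\begin{lemma}\label{L:tail}
Suppose $u$ is bounded in $H^1$ on an interval $J=[0,T]$ or $J=[0,\infty)$. Then, as $A\to\infty$,
$$\eta(A):=\sup\big\{\|u(t)\|_{L^2(|x|>R)}+\TT_R(t):\ t\in J,\ R\ge A\max(t,1)\big\}\to0 .$$
\end{lemma}

\begin{proof}
By \eqref{mass} with $\psi=1-\chi(2|x|/R)$,
$$\|u(t)\|_{L^2(|x|>R)}^2\le\|u_0\|_{L^2(|x|>R/2)}^2+Ct/R .$$
Interpolation with the $H^1$ bound makes $\|u(t)\|_{L^r(|x|>R)}$ small as well, and \eqref{CS} applies.
\end{proof}

\section{Small data theory}\label{S:small}

\begin{proposition}\label{P:small}
Let $u$ be bounded in $H^1$ on $[0,\infty)$. There is $\varepsilon_0>0$ such that $u$ scatters forward in $H^1$ whenever, for some $T\ge0$,
$$\sup_{t\ge T}\|e^{i(t-T)\Delta}u(T)\|_r\le\varepsilon_0 .$$
\end{proposition}

\begin{proof}
Take all norms over $[T,T']$, and let $n=\|F(u)\|_{L^{q'}W^{1,r'}}$ and $n_0=\varepsilon_0^{1-q/\tilde q}$. Duhamel's formula and \eqref{str} give $\|u\|_{L^qW^{1,r}}\lesssim1+n$. Interpolating between $L^qL^r$ and $L^\infty L^r$, and using $H^1\subset L^r$ for the Duhamel term, we also get $\|u\|_{L^{\tilde q}L^r}\lesssim n_0+n$. By \eqref{F} and H\"older's inequality,
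$$n\le C(n_0+n)^{2p-2}(1+n).$$
Since $2p-2\ge2$, this excludes $n=n_0$ when $\varepsilon_0$ is small. As $n$ is continuous in $T'$ and vanishes at $T'=T$, we conclude that $F(u)\in L^{q'}([T,\infty);W^{1,r'})$. By \eqref{str}, $e^{-it\Delta}u(t)$ is Cauchy in $H^1$ as $t\to\infty$.
\end{proof}

\section{Properties of the ground state}\label{S:Q}

A ground state is a solution of \eqref{Q} that minimizes $(\|\nabla f\|_2^2+\|f\|_2^2)/Z(f)^{1/p}$ over $H^1\setminus\{0\}$. Moroz \& Van Schaftingen \cite{MS} proved that one exists whenever $0<B<2p$. Uniqueness plays no role below.

\begin{lemma}
We have $E[Q]=\frac{B-2}{2B}\|\nabla Q\|_2^2$, and every $f\in H^1$ satisfies
\begin{equation}\label{sharp}
\tfrac B{2p}Z(f)\le\G[f]^{B-2}\,\|\nabla f\|_2^2 .
\end{equation}
\end{lemma}

\begin{proof}
At $\lambda^{N/2}f(\lambda x)$ the quotient equals $(\lambda^{2-2\beta}\|\nabla f\|_2^2+\lambda^{-2\beta}\|f\|_2^2)/Z(f)^{1/p}$. Its minimum over $\lambda$ is a constant times $(\|\nabla f\|_2^B\|f\|_2^{2p-B}/Z(f))^{1/p}$, so $Q$ minimizes this expression too. For $f=Q$ the minimum is at $\lambda=1$, whence $(1-\beta)\|\nabla Q\|_2^2=\beta\|Q\|_2^2$. Testing \eqref{Q} with $Q$ gives $\|\nabla Q\|_2^2+\|Q\|_2^2=Z(Q)$. Therefore $\|\nabla Q\|_2^2=\beta Z(Q)$. Both claims follow, because $2p-B=\theta(B-2)$.
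\end{proof}

\section{Dichotomy: global existence and blow-up}\label{S:dich}

\begin{proposition}\label{P:trap}
If $\ME[u_0]<1$, there are $\delta,g_0>0$ with the following properties.
\begin{enumerate}
\item[(i)] If $\G[u_0]<1$, then $\G[u(t)]\le1-\delta$ for all $t$. Hence $u$ is global and bounded in $H^1$.
\item[(ii)] If $\G[u_0]>1$, then for all $t\in(T_*,T^*)$
\begin{equation}\label{neg}
\G[u(t)]>1,\qquad g\ge g_0,\qquad K(u)\le-\delta g,\qquad g\lesssim Z(u)\lesssim g .
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{sharp}, $\ME\ge(B\G^2-2\G^B)/(B-2)$. The right side equals $1$ at $\G=1$, so the continuous function $\G[u(t)]$ avoids a neighborhood of $1$. This proves (i) and the first two claims of (ii). Next,
$$K(u)=BE-\tfrac{B-2}2g=-\tfrac{B-2}2\big(1-\ME/\G^2\big)g,$$
which gives the third. The last follows from $K<0$ and $Z=pg-2pE$.
\end{proof}

\begin{proof}[Theorem \ref{main0} implies Theorem \ref{main}]
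Let $\xi=-P/M$. The function $\tilde u=e^{i(x\cdot\xi-t|\xi|^2)}u(x-2t\xi,t)$ solves \eqref{gH}, and $\|\nabla\tilde u\|_2^2=\|\nabla u\|_2^2-|P|^2/M$. Thus $\G[\tilde u]^2=\G[u]^2-|\mathcal P|^2$ and $\ME[\tilde u]=\ME[u]-\frac B{B-2}|\mathcal P|^2$. The boost preserves the lifespan, scattering and finite variance, and $\xi=0$ for radial data.
\end{proof}

In the rest of this section we assume \eqref{neg}. Let $a_R(x)=\int_0^{|x|}s\chi(s/R)\,ds$ and $I_R(t)=\int a_R|u|^2\,dx$. The field $X=\nabla a_R$ satisfies $DX\le I$ and $|\nabla\dv X|\lesssim1/R$. By \eqref{mass}, \eqref{vir} and \eqref{b2}, for all large $R$,
\begin{equation}\label{IR}
I_R''\le4K(u)+C\sqrt g/R+C\TT_R\le-3\delta g+C\TT_R .
\end{equation}
Since $I_R\ge0$, whenever $C\TT_R\le\delta g$ on $[0,T]$ we obtain
\begin{equation}\label{glassey}
\delta g_0T^2\le I_R(0)+T\,|I_R'(0)| .
\end{equation}

\begin{proof}[Proof of Theorem \ref{main0}(2)(a), finite variance]
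Fix $T<T^*$. By Lemma \ref{L:tail} on $[0,T]$, \eqref{glassey} holds for large $R$. Its right side is at most $\|xu_0\|_2^2+2T\|xu_0\|_2\|\nabla u_0\|_2$, which bounds $T$.
\end{proof}

For radial $u$ write $s=|x|$ and $\mu(s)=|\mathbb S^{N-1}|s^{N-1}|u|^2$. In every dimension, Strauss's inequality \cite{St} gives
\begin{equation}\label{strauss}
\|\mu\|_\infty\le2\sqrt{Mg}.
\end{equation}
Let $\sigma=\min(\gamma,1)$ if $\gamma\ne1$. If $\gamma=1$, let $\sigma$ be any number in $(0,1)$.

\begin{lemma}\label{L:ext}
Let $N\ge2$. The mean of $|x-y|^{-(N-\gamma)}$ over $|x|=s$, $|y|=s'$ is at most
\begin{equation}\label{mean}
C(ss')^{-(N-1-\gamma+\sigma)/2}\,|s-s'|^{\sigma-1}.
\end{equation}
If $u$ is radial and $2\alpha=(N-1)(p-1)-\gamma+\sigma$, then $\alpha>0$ and
\begin{equation}\label{ext}
\TT_R\lesssim R^{-\alpha}g^{(p+1-\sigma)/4}\qquad(R>0).
\end{equation}
\end{lemma}

\begin{proof}
The mean is at most $C\int_0^\pi(|s-s'|+\sqrt{ss'}\,\vartheta)^{\gamma-N}\vartheta^{N-2}\,d\vartheta$. If $\gamma<1$, extend the integral to $(0,\infty)$ and rescale. If $\gamma\ge1$, bound the first factor by $|s-s'|^{\sigma-1}(\sqrt{ss'}\,\vartheta)^{-(N-1-\gamma+\sigma)}$ and use $\sigma<\gamma$. This proves \eqref{mean}, in which $N-1-\gamma+\sigma>0$. By the one-dimensional HLS inequality, which is trivial for $\sigma=1$, and by \eqref{strauss},
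$$Z(1_{|x|>R}u)\lesssim R^{-2\alpha}\Big(\int\mu^{p/(1+\sigma)}ds\Big)^{1+\sigma}\lesssim R^{-2\alpha}g^{(p-1-\sigma)/2}.$$
Now apply \eqref{CS} and $Z\lesssim g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main0}(2)(a), radial data, $N\ge2$ and $p\le3+\sigma$]
Here $\TT_R\lesssim R^{-\alpha}g$. For one large $R$, \eqref{glassey} then holds for all $T<T^*$, which bounds $T^*$.
\end{proof}

\section{Scattering (Theorem \ref{main0}(1), part (b))}\label{S:scat}

Assume case (i) of Proposition \ref{P:trap}, and let $\eta(A)$ be as in Lemma \ref{L:tail} with $J=[0,\infty)$. For $A,t\ge1$ put
$$y=x/t,\qquad \chi_A=\chi(|y|/A),\qquad v(t)=\chi_A\,e^{-i|x|^2/4t}u(t).$$

\begin{proposition}[Existence of outgoing times]\label{P:out}
There is $C$, independent of $A$, such that
$$\liminf_{t\to\infty}\|\nabla v(t)\|_2^2\le C\eta(A).$$
\end{proposition}

\begin{proof}
Let $\phi(y)$ be the radial function with $\phi(0)=\phi'(0)=0$ and $\phi''(s)=\chi(s/A)^2$. Since $\phi''$ is nonincreasing, $\phi''\le\phi'/s\le1$. Thus the Hessian $H=D^2\phi$ satisfies
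$$\chi_A^2\,I\le H\le I .$$
Both $\nabla\phi$ and $\psi=\phi-y\cdot\nabla\phi$ are bounded, with bounded derivatives. Therefore
$$L(t)=\int\nabla\phi(x/t)\cdot j\,dx+\frac12\int\psi(x/t)\,|u|^2\,dx$$
is bounded on $[1,\infty)$.

We differentiate $L$ using \eqref{mass}, \eqref{vir} and $\nabla\psi=-Hy$. With $X=t\nabla\phi(x/t)$, so that $DX=H$, we get
$$tL'=\int\Big(2H\nabla u\cdot\nabla\bar u-2Hy\cdot j+\tfrac12Hy\cdot y\,|u|^2\Big)dx-\frac1p\NN_X+O_A(1/t).$$
The integrand is the square $2HW\cdot\overline W$, where $W=\nabla u-\frac i2yu$. Since $\nabla v=e^{-i|x|^2/4t}(\chi_AW+u\nabla\chi_A)$, we have
$$\int HW\cdot\overline W\,dx\ge\|\chi_AW\|_2^2=\|\nabla v\|_2^2+O_A(1/t).$$
By \eqref{b1}, $\NN_X\le BZ(u)$. Also $Z(u)\le Z(v)+2\TT_{At}$, because $|v|=|u|$ on $|x|\le At$. Hence
\begin{equation}\label{L}
tL'\ge2K(v)-C\eta(A)-O_A(1/t).
\end{equation}

We apply \eqref{sharp} not to $v$ but to $|v|=\chi_A|u|$. By \eqref{GN}, $\G[|v|]\le\G[u]+C/t\le1-\delta/2$ for large $t$. So, with $1-\delta'=(1-\delta/2)^{B-2}$,
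$$\tfrac B{2p}Z(v)\le(1-\delta')\|\nabla|v|\|_2^2\le(1-\delta')\|\nabla v\|_2^2 .$$
Thus $K(v)\ge\delta'\|\nabla v\|_2^2$ for large $t$. Since $L$ is bounded, $\liminf_{t\to\infty}tL'\le0$, and \eqref{L} gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main0}(1)(b)]
Choose $T\ge1$ with $\|\nabla v(T)\|_2^2\le C\eta(A)+1/A$. For $t\ge T$, write $e^{i(t-T)\Delta}u(T)=u_1+u_2$, where $u_1$ and $u_2$ are the free solutions that equal $\chi_Au$ and $(1-\chi_A)u$ at time $T$.

The operator $x+2it\nabla=2it\,e^{i|x|^2/4t}\,\nabla\,e^{-i|x|^2/4t}$ commutes with $i\partial_t+\Delta$. Therefore
$$\|\nabla|u_1(t)|\|_2\le\|\nabla(e^{-i|x|^2/4t}u_1(t))\|_2=\frac Tt\,\|\nabla v(T)\|_2 .$$
Moreover $\|u_2(t)\|_2\le\eta(A)$ and $\|\nabla u_2(t)\|_2\lesssim1$. By \eqref{GN},
$$\sup_{t\ge T}\|e^{i(t-T)\Delta}u(T)\|_r\lesssim(\eta(A)+1/A)^{\beta/2}+\eta(A)^{1-\beta}.$$
This is below $\varepsilon_0$ for large $A$, and Proposition \ref{P:small} applies.
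\end{proof}

\section{Divergence to infinity (Theorem \ref{main0}(2), part (b))}\label{S:div}

Assume \eqref{neg}, and suppose that $T^*=\infty$ and $g$ is bounded. By Lemma \ref{L:tail} we can fix $A$ so that \eqref{glassey} holds with $R=AT$ for all large $T$. We have $a_R\lesssim\min(|x|,R)^2$ and $|\nabla a_R|\lesssim\min(|x|,R)$. Dominated convergence then gives $I_R(0)=o(R^2)$ and $I_R'(0)=o(R)$. So \eqref{glassey} reads $\delta g_0T^2\le o(T^2)$, a contradiction. \qed

\section{Radial blow-up for the remaining parameters}\label{S:rad}

It remains to prove Theorem \ref{main0}(2)(a) for radial $u$ (even, if $N=1$) in three cases:
\begin{equation}\label{cases}
\text{(A) } p>4;\qquad\text{(B) }\gamma<1,\ \ 3+\gamma<p\le4;\qquad\text{(C) }(N,\gamma,p)=(2,1,4).
\end{equation}
Indeed, $N=1$ forces $\gamma<1$ and $p>3+\gamma$, while $(\gamma,p)=(1,4)$ forces $N=2$.

Radial symmetry no longer makes the exterior potential energy small. Instead we use a bounded multiplier whose slope is close to $1$ wherever the mass density is not small. The construction at a fixed level $\lambda$ below, its monotonicity, the bound \eqref{star}, and the idea of averaging in $\lambda$ are due to Yang \cite{Y}; see also \cite{LY}. We work in the radial variable and average against a power of $\lambda$. This lets the kinetic term absorb the derivative error, which case (C) requires.

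\subsection{The multiplier}
Let $m=f^2$, where $0\le f\in H^1(\R)$ is even. Let $\HL$ be the uncentered maximal operator, and put
$$\Phi(s)=\int_0^sm,\qquad U_\ell(s)=2\int_0^1(1-\xi)\,m(s+\ell\xi)\,d\xi,\qquad m^*=\sup_{\ell\ne0}U_\ell .$$
Then $m\le m^*$, and $m^*\to0$ at infinity. Since $\int_0^1m(s+\ell\xi)\,d\xi\le2U_{2\ell}(s)$, we also have $\frac12\HL m\le m^*\le2\HL m$. Given $\lambda_0>0$ and $0<\epsilon\le\frac12$, define
$$\tau=\max(m^*,\lambda_0),\quad w=\Big(\frac{\lambda_0}\tau\Big)^\epsilon,\quad \omega=w\Big(1-\frac{\epsilon}{1+\epsilon}\frac m\tau\Big),\quad G(s)=\int_0^s(1-\omega).$$
Note that $w/2\le\omega\le w\le1$.

\begin{lemma}\label{L:mult}
There is an absolute constant $\epsilon\in(0,\frac12]$ for which the following hold.
\begin{enumerate}
\item[(a)] $\omega'\in L^2$ and $\int m\,\omega'^2/w\le\frac14\int wf'^2$.
\item[(b)] $|G|\le\|m\|_1/\lambda_0$.
\item[(c)] If two densities satisfy $\Phi_1-\Phi_2\in L^2$, then
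$$\|G_1-G_2\|_2\le\lambda_0^{-1}\|\Phi_1-\Phi_2\|_2,\qquad \int(G_1-G_2)(\Phi_1-\Phi_2)\ge0 .$$
\end{enumerate}
\end{lemma}

\begin{proof}
We have $U_\ell'(s)=\frac2\ell\int_0^1(m(s+\ell\xi)-m(s))\,d\xi$. The integrand is at most $(f(s+\ell\xi)+f(s))\,|\ell|\,\HL f'(s)$ in modulus, so $|U_\ell'|\le5\sqrt{m^*}\,\HL f'$ for every $\ell$. Hence $m^*$ is locally absolutely continuous, and
\begin{equation}\label{star}
|(m^*)'|\le5\sqrt{m^*}\,\HL f' .
\end{equation}
It follows that $|\omega'|\le\epsilon w(|\tau'|+|m'|)/\tau\le7\epsilon w\tau^{-1/2}\HL f'$. In particular $\omega'\in L^2$ and $m\omega'^2/w\le49\epsilon^2w(\HL f')^2$.

By Coifman \& Rochberg \cite{CR}, the $\epsilon$-th power of an a.e.\ finite maximal function is an $A_1$ weight, with an absolute constant when $\epsilon\le\frac12$. Since $\tau$ is comparable to $\HL(m+\lambda_0)$, the weight $w$ lies in $A_2$ with an absolute constant. Muckenhoupt's theorem \cite{Mu} gives $\int w(\HL f')^2\le C\int wf'^2$ with $C$ absolute. This proves (a) for small $\epsilon$.

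For $\lambda>0$ let $\varphi(s)=\int_0^s\Phi-\lambda s^2/2$. Let $\hat\varphi$ be its least concave majorant, and put $D=\hat\varphi-\varphi\ge0$. By Taylor's formula,
$$\varphi(s+\ell)-\varphi(s)-\ell\varphi'(s)=\tfrac{\ell^2}2\,(U_\ell(s)-\lambda).$$
Now $D(s)=0$ exactly when the tangent at $s$ lies above $\varphi$, that is, when $m^*(s)\le\lambda$. At such points $\hat\varphi$ is differentiable and $\hat\varphi'=\varphi'$. On each component of the bounded open set $\{m^*>\lambda\}$, $\hat\varphi$ is affine, so $\varphi''$ has integral zero there. Hence $\hat\varphi'$ is Lipschitz and $\hat\varphi''=(m-\lambda)1_{\{m^*\le\lambda\}}$. The odd function $G^\lambda=s+\hat\varphi'/\lambda$ therefore satisfies
$$1-(G^\lambda)'=(1-m/\lambda)1_{\{m^*\le\lambda\}}\in[0,1],\qquad \lambda G^\lambda=\Phi+D' .$$
It is nondecreasing and equals $\Phi/\lambda$ for large $|s|$, so $|G^\lambda|\le\|m\|_1/\lambda$. Since $(G_i^\lambda)'=1$ where $D_i>0$, integration by parts gives
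\begin{multline*}
\lambda\|G_1^\lambda-G_2^\lambda\|_2^2-\int(G_1^\lambda-G_2^\lambda)(\Phi_1-\Phi_2)\\
=-\int\big[(1-(G_2^\lambda)')D_1+(1-(G_1^\lambda)')D_2\big]\le0 .
\end{multline*}
Finally, $G$ is the average of $G^\lambda$ against the probability measure $\epsilon\lambda_0^\epsilon\lambda^{-1-\epsilon}d\lambda$ on $(\lambda_0,\infty)$, as one checks on the derivatives. This proves (b) and (c).
\end{proof}

\subsection{The virial inequality}
Let $u$ be radial and satisfy \eqref{neg}. Let $R$ be large. Constants are now independent of $t$ and $R$, and $o(1)$ refers to $R\to\infty$, uniformly in $t$. Along with $\mu$, define
$$k=|\mathbb S^{N-1}|s^{N-1}|u_s|^2,\qquad \nu=|\mathbb S^{N-1}|s^{N-1}\Im(\bar uu_s),\qquad \Psi(s)=\int_0^s\mu .$$
Put $\zeta=(1-\chi(s/R))^2$. At each time we apply Lemma \ref{L:mult}, with $\lambda_0=R^{-2}$, to the even extension of
$$m=(\zeta\Psi)'+\chi(s/2R)^2=\zeta\mu+\zeta'\Psi+\chi(s/2R)^2 .$$
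Note that $m\ge1$ on $[0,2R]$ and $m\ge\mu$ on $[2R,\infty)$. Differentiating $f=\sqrt m$, and using $|\mu'|\le2\sqrt{\mu k}+(N-1)\mu/s$ and $\zeta'\lesssim\sqrt\zeta/R$, we find
\begin{equation}\label{fprime}
|f'|\le\sqrt{\zeta k}+e,\qquad e=\frac CR\big(\sqrt\mu+1_{s\le4R}\big),\qquad \|e\|_2^2\lesssim\frac1R .
\end{equation}
Our multiplier and the corresponding action are
$$Y=s-\zeta\int_0^s\omega=(1-\zeta)s+\zeta G,\qquad X=Y\frac x{|x|},\qquad \mathcal J(t)=\int_0^\infty Y\nu\,ds .$$

Let $\Sigma=\{s\ge0:m^*(s)\le1/R\}$ be the set of low density. Since $\HL m\le2m^*$,
\begin{equation}\label{low}
\int_Jm\le2|J|/R\quad\text{for every closed interval $J$ that meets }\Sigma .
\end{equation}
Taking $J=[0,s]$ shows that $\Sigma\subset[R^2,\infty)$. Off $\Sigma$ we have $\omega\le R^{-\epsilon}$. Since $1-Y'=\zeta\omega+\zeta'\int_0^s\omega$, it follows that
\begin{equation}\label{Y}
0\le Y'\le1-\zeta\omega,\qquad Y'\ge1-o(1)\ \text{ off }\Sigma,\qquad \min(s,R)\le Y\le s .
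\end{equation}
In particular $0\le DX\le I$.

\begin{lemma}\label{L:J}
The function $\mathcal J$ is continuous, $|\mathcal J|\le C_R\sqrt g$, and its upper right derivative satisfies
$$D^+\mathcal J\le2g-\tfrac1p\NN_X+C\sqrt g/R .$$
\end{lemma}

\begin{proof}
The bound on $\mathcal J$ follows from Lemma \ref{L:mult}(b). Write
$$\mathcal J(t+h)-\mathcal J(t)=\int Y(t)\,[\nu(t+h)-\nu(t)]\,ds+\int[G(t+h)-G(t)]\,\zeta\nu(t+h)\,ds .$$
By \eqref{mass}, $\partial_t\Phi=-2\zeta\nu$, and this is continuous in $L^2(ds)$ by \eqref{strauss}. So
$$\zeta\nu(t+h)=-\frac{\Phi(t+h)-\Phi(t)}{2h}+e_h,\qquad \|e_h\|_2\to0\ \text{ as }h\to0 .$$
By Lemma \ref{L:mult}(c), the second integral is $O(h)$, and for $h>0$ it is at most $Ch\|e_h\|_2$, with $C$ depending on $t$ and $R$. Thus $\mathcal J$ is continuous, and $D^+\mathcal J$ is bounded by the derivative of the first integral, in which the field is frozen.

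Identity \eqref{vir} holds for this frozen field. To see this, mollify $Y$ and pass to the limit in the time-integrated identity. This is allowed because $Y''\in L^2$, and $s^{N-1}\partial_s|u|^2$ is continuous in $L^2(ds)$ by \eqref{strauss}.

We have $\dv X=Y'+(N-1)Y/s$, so $|\nabla\dv X|\le\zeta|\omega'|+C/R$. By \eqref{Y}, the first two terms of \eqref{vir} are at most
$$2g-\int w\zeta k\,ds+\int|\omega'|f\sqrt{\zeta k}\,ds+C\sqrt g/R .$$
By Cauchy--Schwarz, Lemma \ref{L:mult}(a) and \eqref{fprime}, the last integral is at most $\int w\zeta k\,ds+\|e\|_2^2$. Since $g\ge g_0$, the lemma follows.
\end{proof}

\subsection{The nonlocal term}
Write $Z=Z(u)$. From \eqref{CS} and interpolation with the mass,
\begin{equation}\label{amp}
\int_SV|u|^p\,dx\lesssim\sqrt g\;\|u\|_{L^\infty(S)}^{B/N}.
\end{equation}
We have $b_X\ge(p-2)Y'(|x|)$, and $|u|^2\lesssim1/R$ when $|x|\in\Sigma$. So \eqref{Y} and \eqref{amp} give
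\begin{equation}\label{N1}
\NN_X\ge(p-2-o(1))Z .
\end{equation}

\begin{lemma}\label{L:N2}
If $\gamma<1$, then $\NN_X\ge(p-1-\gamma)Z-o(1)\,(g+g^{(p-2)/2})$.
\end{lemma}

\begin{proof}
Write $s=|x|$ and $s'=|y|$. Call the pair $(x,y)$ \emph{bad} if the closed interval between $s$ and $s'$ meets $\Sigma$. We first show that bad pairs contribute $o(1)(g+g^{(p-2)/2})$ to $Z$. Since $b_X\ge0$, they can then be discarded. Recall from \eqref{strauss} that $|u|^{p-2}\lesssim g^{(p-2)/4}$ for $s\ge1$.

If $s,s'\ge2R$, then $|\Psi(s)-\Psi(s')|\le2|s-s'|/R$ by \eqref{low}. The spherical mean of the kernel is $\lesssim|s-s'|^{\gamma-1}$, by \eqref{mean} or, for $N=1$, trivially. So these pairs contribute at most
$$Cg^{\frac{p-2}2}R^{\gamma-1}\iint|\Psi(s)-\Psi(s')|^{\gamma-1}\,d\Psi(s)\,d\Psi(s')\lesssim R^{\gamma-1}g^{\frac{p-2}2}.$$
If $s<2R$, then $s'\ge R^2$. Since $(\int_{|x|<2R}|u|^p)^2\le(4R)^{N-\gamma}Z$, these pairs contribute at most $CR^{-3(N-\gamma)/2}Z^{1/2}g^{(p-2)/4}$. The case $s'<2R$ is symmetric.

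Now let the pair be good, and let $c=\cos\vartheta$, where $\vartheta$ is the angle between $x$ and $y$. By \eqref{Y}, $\dv X(x)\ge1-o(1)$, and
\begin{align*}
(X(x)-X(y))\cdot(x-y)&=(Y(s)-Y(s'))(s-s')+(1-c)\big(Y(s)s'+Y(s')s\big)\\
&\ge(1-o(1))(s-s')^2 .
\end{align*}

Suppose $N=1$. Then $b_X\ge p-1-\gamma-o(1)$ for good pairs of equal sign. The same holds whenever $s,s'<R^2$. All other good pairs have $|x-y|\ge R^2$, so they contribute at most $R^{-2(1-\gamma)}\|u\|_p^{2p}=o(1)\,g^{(p-2)/2}$ to $Z$.

Suppose $N\ge2$. Put $d=|x-y|$ and $n=N-\gamma$, and let $\langle\cdot\rangle$ denote the mean over angles for fixed $s\ne s'$. It suffices to prove
\begin{equation}\label{sphere}
n\,\langle(s-s')^2d^{-n-2}\rangle\ge(1-\gamma)\langle d^{-n}\rangle .
\end{equation}
We have $d^2=(s-s')^2+2ss'(1-c)$. Integrating $\partial_\vartheta(d^{-n}\sin^{N-1}\vartheta)$ over $[0,\pi]$ gives
$$n\langle ss'(1-c^2)d^{-n-2}\rangle=(N-1)\langle c\,d^{-n}\rangle .$$
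Also $(s-s')^2\ge\frac{1+c}2d^2-ss'(1-c^2)$, because $ss'(1-c)\le d^2/2$. So the left side of \eqref{sphere} is at least
$$\big\langle\big[1-\gamma+(N-1-\tfrac n2)(1-c)\big]d^{-n}\big\rangle,$$
and $N-1-\frac n2>0$.
\end{proof}

\subsection{End of the proof of Theorem \ref{main0}}
We claim that in each of the cases \eqref{cases}, for all large $R$,
\begin{equation}\label{claim}
2g-\tfrac1p\NN_X\le-c\,g^{3/4},\qquad\text{with $c>0$ independent of $R$ and $t$.}
\end{equation}

Fix any $\Lambda$ and consider first the times at which $g\le\Lambda$. If $N\ge2$, use \eqref{b2} and \eqref{ext}. If $N=1$, use Lemma \ref{L:N2} and $B=p-1-\gamma$. In both cases the left side of \eqref{claim} is at most $2K(u)+o(1)\le-\delta g$. It remains to prove \eqref{claim} when $g\ge\Lambda$, for some $\Lambda$ independent of $R$.

\emph{Cases} (A) \emph{and} (B). By \eqref{N1} and Lemma \ref{L:N2}, respectively, there is $B_1>2$ with $\NN_X\ge B_1Z$ for all large $R$. Hence $2g-\NN_X/p\le(2-B_1)g+2B_1E$, which suffices.

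\emph{Case} (C). Here $b_X\ge2(Y'+Y/s)$ and $2g=\frac12Z+4E$, so
$$2g-\tfrac14\NN_X\le4E+\frac12\int\Big(1-Y'-\frac Ys\Big)V|u|^4\,dx .$$
Let $\kappa=\epsilon/8$ and $\rho=g^\kappa\ge1$, so that $Y/s\ge1/\rho$ for $s\le\rho$. By \eqref{ext} with $\sigma=1-\kappa$, we have $\TT_\rho\lesssim g^{1-9\kappa/8}$.

Let $S$ be the set where $|x|\le\rho$ and $1-Y'>Y/(2s)$. By \eqref{Y}, $s>2R$ on $S$, and hence $w\ge\omega=1-Y'>1/(2\rho)$ there. Thus $|u|^2\lesssim\tau\lesssim\rho^{1/\epsilon}=g^{1/8}$ on $S$. By \eqref{amp} with $B/N=\frac52$, we get $\int_SV|u|^4\,dx\lesssim g^{3/4}$.

For large $g$, the rest of the ball $|x|\le\rho$ therefore carries at least half of $Z$. On it, $1-Y'-Y/s\le-1/(2\rho)$. Altogether,
$$2g-\tfrac14\NN_X\le4E+Cg^{3/4}+Cg^{1-9\kappa/8}-c\,g^{1-\kappa}.$$
Since $\kappa<\frac14$, this proves \eqref{claim}.

Now fix $R$ large. Lemma \ref{L:J}, \eqref{claim} and $g\ge g_0$ give
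$$D^+\mathcal J\le-c_R(1+|\mathcal J|)^{3/2}\qquad\text{with } c_R>0 .$$
So the bounded continuous function $\int_0^{\mathcal J(t)}(1+|z|)^{-3/2}dz$ decreases at rate at least $c_R$ on $[0,T^*)$. Hence $T^*<\infty$. \qed

\begin{thebibliography}{99}

\bibitem{A} A. K. Arora, \emph{Scattering of radial data in the focusing NLS and generalized Hartree equations}, arXiv:1904.05800.

\bibitem{AR} A. K. Arora and S. Roudenko, \emph{Global behavior of solutions to the focusing generalized Hartree equation}, arXiv:1904.05339.

\bibitem{Ba} V. Banica, \emph{Remarks on the blow-up for the Schr\"odinger equation with critical mass on a plane domain}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 3 (2004), 139--170.

\bibitem{C} T. Cazenave, \emph{Semilinear Schr\"odinger Equations}, Courant Lecture Notes 10, Amer. Math. Soc., 2003.

\bibitem{CR} R. Coifman and R. Rochberg, \emph{Another characterization of BMO}, Proc. Amer. Math. Soc. 79 (1980), 249--254.

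\bibitem{DM1} B. Dodson and J. Murphy, \emph{A new proof of scattering below the ground state for the 3d radial focusing cubic NLS}, Proc. Amer. Math. Soc. 145 (2017), 4859--4867.

\bibitem{DM2} B. Dodson and J. Murphy, \emph{A new proof of scattering below the ground state for the non-radial focusing NLS}, arXiv:1712.09962.

\bibitem{DWZ} D. Du, Y. Wu and K. Zhang, \emph{On blow-up criterion for the nonlinear Schr\"odinger equation}, arXiv:1309.6782.

\bibitem{DHR} T. Duyckaerts, J. Holmer and S. Roudenko, \emph{Scattering for the non-radial 3D cubic nonlinear Schr\"odinger equation}, Math. Res. Lett. 15 (2008), 1233--1250.

\bibitem{DR} T. Duyckaerts and S. Roudenko, \emph{Going beyond the threshold: scattering and blow-up in the focusing NLS equation}, arXiv:1409.4821.

\bibitem{GV} J. Ginibre and G. Velo, \emph{On a class of nonlinear Schr\"odinger equations. II. Scattering theory, general case}, J. Funct. Anal. 32 (1979), 33--71.

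\bibitem{Gl} R. Glassey, \emph{On the blowing up of solutions to the Cauchy problem for nonlinear Schr\"odinger equations}, J. Math. Phys. 18 (1977), 1794--1797.

\bibitem{Gr} G. M. Graf, \emph{Asymptotic completeness for $N$-body short-range quantum systems: a new proof}, Comm. Math. Phys. 132 (1990), 73--101.

\bibitem{HR08} J. Holmer and S. Roudenko, \emph{A sharp condition for scattering of the radial 3D cubic nonlinear Schr\"odinger equation}, Comm. Math. Phys. 282 (2008), 435--467.

\bibitem{HR10} J. Holmer and S. Roudenko, \emph{Divergence of infinite-variance nonradial solutions to the 3d NLS equation}, arXiv:0906.0203.

\bibitem{J} Q. Jia, \emph{Scattering for the focusing $H^{1/2}$-critical nonlinear Schr\"odinger equation with large data}, arXiv:2608.20072.

\bibitem{KM} C. Kenig and F. Merle, \emph{Global well-posedness, scattering and blow-up for the energy-critical, focusing, non-linear Schr\"odinger equation in the radial case}, Invent. Math. 166 (2006), 645--675.

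\bibitem{LS} J. E. Lin and W. Strauss, \emph{Decay and scattering of solutions of a nonlinear Schr\"odinger equation}, J. Funct. Anal. 30 (1978), 245--263.

\bibitem{LY} B. Liu and B. Yang, \emph{Finite-time blowup for focusing nonlinear Schr\"odinger equations with $0<s_c\le1/2$}, arXiv:2612.14554.

\bibitem{MS} V. Moroz and J. Van Schaftingen, \emph{Groundstates of nonlinear Choquard equations: existence, qualitative properties and decay asymptotics}, J. Funct. Anal. 265 (2013), 153--184.

\bibitem{Mu} B. Muckenhoupt, \emph{Weighted norm inequalities for the Hardy maximal function}, Trans. Amer. Math. Soc. 165 (1972), 207--226.

\bibitem{N1} K. Nakanishi, \emph{Energy scattering for nonlinear Klein--Gordon and Schr\"odinger equations in spatial dimensions 1 and 2}, J. Funct. Anal. 169 (1999), 201--225.

\bibitem{N2} K. Nakanishi, \emph{Energy scattering for Hartree equations}, Math. Res. Lett. 6 (1999), 107--118.

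\bibitem{OT} T. Ogawa and Y. Tsutsumi, \emph{Blow-up of $H^1$ solution for the nonlinear Schr\"odinger equation}, J. Differential Equations 92 (1991), 317--330.

\bibitem{St} W. Strauss, \emph{Existence of solitary waves in higher dimensions}, Comm. Math. Phys. 55 (1977), 149--162.

\bibitem{Y} B. Yang, \emph{Finite-time blowup for the 3D focusing cubic nonlinear Schr\"odinger equation}, arXiv:2611.40675.

\end{thebibliography}

\end{document}
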